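\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\DeclareMathOperator{\dist}{dist}
\def\cP{\mathcal P}
\def\ZZ{\mathbb Z}

\begin{document}

\title[On the non-uniform Caccetta--H\"aggkvist problem]{On the non-uniform Caccetta--H\"aggkvist problem for digraphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni, Berger, Chudnovsky, Guo, and Zerbib asked whether every digraph without sinks contains a directed cycle of length at most $\lceil\frac1{\ln 2}\sum_v 1/d^+(v)\rceil$. We prove that it does. The constant $1/\ln 2$ is optimal and replaces their constant~$2$. For large girth $g$ we obtain the exact inequality $\prod_v(1+1/d^+(v))\ge 2^g$ and determine the cases of equality. Both results follow from a theorem on weighted digraphs, which also bounds the spectral radius of digraphs of given girth.
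\end{abstract}

\maketitle

\section{Introduction}

The \emph{girth} $g(D)$ of a digraph $D$ is the length of its shortest directed cycle. Our digraphs have no loops or parallel arcs, but cycles of length two are allowed. Caccetta and H\"aggkvist~\cite{CH} conjectured that every $n$-vertex digraph with minimum out-degree $r\ge1$ has girth at most $\lceil n/r\rceil$. Chv\'atal and Szemer\'edi~\cite{CS} proved this up to an additive constant, which Shen~\cite{Sh} lowered to $73$ (see~\cite{HLLX} for a recent rainbow version).

These bounds depend only on the smallest out-degree. For a digraph $D$ without sinks, i.e., without vertices of out-degree zero, set
\[
 \psi(D)=\sum_{v\in V(D)}\frac1{d^+(v)}\,.
\]
Seymour asked whether $g(D)\le\lceil\psi(D)\rceil$ always holds, and Hompe found counterexamples for which $g(D)/\psi(D)$ tends to $1/\ln2\approx1.443$ (see~\cite[Section~2]{ABCGZ}). Aharoni, Berger, Chudnovsky, Guo, and Zerbib~\cite{ABCGZ} proved
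\begin{equation}\label{eq:old}
 g(D)\le\sum_{v\in V(D)}\frac2{d^+(v)+1}<2\psi(D)\,,
\end{equation}
which is the best published bound of this kind known to us. They asked whether Hompe's constant is the right one.

\begin{question}[{\cite[Question~2.1]{ABCGZ}}]\label{q:main}
Does every digraph $D$ without sinks satisfy $g(D)\le\lceil\psi(D)/\ln2\rceil$?
\end{question}

Theorem~\ref{thm:main} below gives an affirmative answer.

\subsection{Transitive blow-ups of cycles}
A \emph{transitive blow-up} of the directed $g$-cycle consists of disjoint non-empty transitive tournaments on classes $V_i$, $i\in\ZZ/g\ZZ$, together with all arcs from $V_i$ to $V_{i+1}$. It is \emph{balanced} if the classes have the same size. Such a digraph has girth $g$, and
\begin{equation}\label{eq:telescope}
 \prod_{v\in V_i}\Big(1+\frac1{d^+(v)}\Big)=\frac{|V_i|+|V_{i+1}|}{|V_{i+1}|}\,.
\end{equation}
Hompe's examples are the balanced ones. With classes of size $r$ they have $\psi(D)=g\,(\frac1r+\dots+\frac1{2r-1})$, which tends to $g\ln2$ as $r\to\infty$.

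\begin{theorem}\label{thm:main}
Every digraph $D$ without sinks satisfies
\[
 g(D)\le1+\sum_{v\in V(D)}\log_2\Big(1+\frac1{d^+(v)}\Big)\,.
\]
In particular, $g(D)<1+\psi(D)/\ln2$, and so $g(D)\le\lceil\psi(D)/\ln2\rceil$.
\end{theorem}

For large girth the summand $1$ can be removed, and Hompe's examples turn out to be the only extremal digraphs.

\begin{theorem}\label{thm:exact}
There is an integer $g_0$ such that every digraph $D$ without sinks and with $g(D)\ge g_0$ satisfies
\[
 g(D)\le\sum_{v\in V(D)}\log_2\Big(1+\frac1{d^+(v)}\Big)\,.
\]
Equality holds if and only if $D$ is a balanced transitive blow-up of a directed cycle.
\end{theorem}

Some assumption on the girth is needed, since the regular tournament on five vertices has girth $3>5\log_2(3/2)$. We do not know whether $g_0=4$ suffices.

\subsection{Weighted digraphs}
For a vector $z=(z_v)_{v\in V(D)}$ of non-negative reals, let $\rho(D,z)$ be the spectral radius of the matrix whose $(u,v)$-entry is $z_v$ if $uv$ is an arc and $0$ otherwise. We shall prove the following more general statement.

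\begin{theorem}\label{thm:weighted}
Let $D$ be a digraph of girth at least $g\ge2$ and let $z$ be a positive vector with $\rho(D,z)\ge1$.
\begin{enumerate}[label=\alabel]
\item\label{it:all} We have $\prod_v(1+z_v)\ge2^{g-1}$.
\item\label{it:large} If $g\ge g_0$ for a suitable absolute constant $g_0$, then $\prod_v(1+z_v)\ge2^g$. In the case of equality, $D$ is a transitive blow-up of the directed $g$-cycle and $\prod_{v\in V_i}(1+z_v)=2$ for each class $V_i$.
\end{enumerate}
\end{theorem}

For $z_v=1/d^+(v)$ the vector of out-degrees is an eigenvector with eigenvalue $1$. In view of~\eqref{eq:telescope}, Theorem~\ref{thm:weighted} therefore implies Theorems~\ref{thm:main} and~\ref{thm:exact}. Constant weights give the following.

\begin{corollary}\label{cor:spectral}
Let $D$ be an $n$-vertex digraph of finite girth $g$ whose adjacency matrix has spectral radius $\rho$.
\begin{enumerate}[label=\alabel]
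\item We have $\rho\le(2^{(g-1)/n}-1)^{-1}$ and hence $g\le\lceil n/(\rho\ln2)\rceil$.
\item If $g\ge g_0$, then $\rho\le(2^{g/n}-1)^{-1}$, with equality exactly for balanced transitive blow-ups of the directed $g$-cycle.
\item If $D$ is Eulerian and has $m$ arcs, then $g\le\lceil n^2/(m\ln2)\rceil$.
\end{enumerate}
\end{corollary}

The first two parts are the case $z_v=1/\rho$. For the last part, the simple random walk on $D$ has stationary distribution $d^+(v)/m$. Its entropy per step is $\frac1m\sum_vd^+(v)\ln d^+(v)\ge\ln(m/n)$, whence $\rho\ge m/n$. The corollary improves the bound $g\le1+en/\rho$, which Bressaud and Quas~\cite{BQ} proved in the language of shifts of finite type, and the bound $g\le6n^2/m$ of Huang, Ma, Shapira, Sudakov, and Yuster~\cite{HMSSY} for Eulerian digraphs.

Our starting point is an argument of Bedenknecht, Mota, Reiher, and Schacht~\cite[Proposition~3.1]{BMRS} on sparse halves. They represent a graph on a circle, attach to each point an interval that ends according to a stopping rule, and prove one inequality for all these intervals. Laid end to end, the intervals wind around the circle, and the accumulated inequalities contradict a global estimate. A general digraph has no such representation, so we lay the intervals along its walks and stop each of them just before it spans a cycle. The observation that a walk spanning no cycle is determined by its vertex set is taken from~\cite{BQ}.

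This proves part~\ref{it:all} of Theorem~\ref{thm:weighted} in Section~\ref{sec:tiling}. In Section~\ref{sec:large} we show that extremal digraphs of large girth can be arranged on a circle, and a second tiling then yields part~\ref{it:large}.

\section{Tiling walks by acyclic intervals}\label{sec:tiling}

Let $D$ be a digraph on $V$ of girth at least $g\ge2$, let $z$ be positive, and set $k=g-1$. The \emph{weight} of a set or a walk is the product of $z_u$ over its vertices $u$, counted with multiplicity. The weight of a family of sets or walks is the sum of the weights of its members. Thus $\rho(D,z)\ge1$ holds if and only if the family of all walks has infinite weight. For $U\subseteq V$ put
\[
 x(U)=\sum_{u\in U}\ln(1+z_u)\qquad\text{and}\qquad z(U)=\sum_{u\in U}z_u\,.
\]
We call $z(U)$ the \emph{mass} of $U$. The non-empty subsets of $U$ have total weight $e^{x(U)}-1$, and $x(U)\le z(U)\le e^{x(U)}-1$. We shall often use the identity
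\begin{equation}\label{eq:identity}
 e^\xi-1=\tfrac14e^{2\xi}\big(1-(1-2e^{-\xi})^2\big)\,.
\end{equation}

A walk is \emph{acyclic} if its vertex set induces an acyclic subdigraph. In this case its vertices are distinct and every arc between them points forward along the walk. Hence an acyclic walk is determined by its vertex set. Every walk with fewer than $g$ vertices is acyclic.

For $v\in V$ let $\cP_v$ be the family of acyclic walks $u_1\dots u_m$ for which $u_1\dots u_mv$ is a walk that is not acyclic. These are our intervals.

\begin{lemma}\label{lem:tiling}
If every family $\cP_v$ has weight at most $\kappa<1$, then the non-empty walks in $D$ have total weight at most $(e^{x(V)}-1)/(1-\kappa)$.
\end{lemma}

\begin{proof}
Given a walk, cut off its longest acyclic initial segment and repeat with the rest. This writes the walk as $P_1\dots P_s$, where $P_s$ is acyclic and, for $i<s$, the piece $P_i$ lies in $\cP_v$ for the first vertex $v$ of $P_{i+1}$. Sum first over $P_1$, then over $P_2$, and so on. It follows that the walks with $s$ pieces have weight at most $\kappa^{s-1}(e^{x(V)}-1)$.
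\end{proof}

For a fixed vertex $v$ define the \emph{level} of $u\in V$ by
\[
 \ell(u)=\min\big\{\max\{\dist(v,u),1\},\,k\big\}\,,
\]
and let $L_1,\dots,L_k$ be the \emph{layers} $L_i=\ell^{-1}(i)$. They partition $V$, and
\begin{equation}\label{eq:rise}
 \ell(u')\le\ell(u)+1\qquad\text{for every arc }uu'.
\end{equation}

\begin{lemma}\label{lem:interval}
Every walk in $\cP_v$ has a final segment that starts in $L_1$ and ends in~$L_k$. The weight of $\cP_v$ is at most
\[
 \prod_{i=1}^k\big(e^{x(L_i)}-1\big)\le4^{-k}e^{2x(V)}\,.
\]
\end{lemma}

\begin{proof}
Let $u_1\dots u_m\in\cP_v$. Adding $v$ to its vertex set creates a cycle, so $vu_j$ is an arc for some $j$, and $u_j\in L_1$. Since $u_mv$ is an arc, we have $\dist(v,u_m)\ge g-1$, i.e., $u_m\in L_k$. By~\eqref{eq:rise} the walk meets every layer. It is determined by its vertex set, and the sets meeting every layer have total weight $\prod_i(e^{x(L_i)}-1)$. The last inequality follows from~\eqref{eq:identity}.
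\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}\,\ref{it:all}]
The family of all walks has infinite weight, so by Lemma~\ref{lem:tiling} some $\cP_v$ has weight at least $1$. Lemma~\ref{lem:interval} then gives $e^{x(V)}\ge2^k$.
\end{proof}

This answers Question~\ref{q:main}. For part~\ref{it:large} we need three further observations.

\begin{lemma}\label{lem:useful}
Let $U\subseteq V$.
\begin{enumerate}[label=\rmlabel]
\item\label{it:sub} If $x(U)\le(g-2)\ln2$, then the walks in $U$, including the empty one, have total weight at most $2e^{x(U)}$.
\item\label{it:tail} For every real $s\ge1$, the subsets of $U$ with at least $m$ elements have total weight at most $s^{-m}e^{s\,x(U)}$.
\item\label{it:trace} Consider any digraph with integer levels satisfying~\eqref{eq:rise}, and an acyclic walk ending above level $i$. Suppose that its vertices on the levels $i-1$, $i$, $i+1$ form the sets $\{u\}$, $\{p,q\}$, $\{u'\}$ with $p\ne q$, and that $u$ precedes $p$ and $q$. Then $p$ and $q$ are adjacent.
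\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:sub} apply Lemmas~\ref{lem:tiling} and~\ref{lem:interval} to $D[U]$ with $\kappa=1/4$. The weight in~\ref{it:tail} is at most $s^{-m}\prod_{u\in U}(1+sz_u)$, and $1+sz_u\le(1+z_u)^s$.

In~\ref{it:trace} let $p$ precede $q$. If the successor of $p$ were below level $i$, the walk would revisit $u$ on its way to $q$. If it were $u'$, the walk would revisit $u'$ after $q$. So the successor of $p$ is $q$.
\end{proof}

\section{Extremal digraphs of large girth}\label{sec:large}

In this section we prove Theorem~\ref{thm:weighted}\,\ref{it:large}. Throughout, $g$ is sufficiently large and $D$ has girth at least $g$. Asymptotic notation refers to $g\to\infty$ and is uniform in all other data. We set
\[
 \eta=(\ln g)^{-1/10}\qquad\text{and}\qquad t=\lceil\eta^5g\rceil\,,
\]
so that $t=o(g)$ and $t\ln g=\omega(g)$.

Call $(D,z)$ \emph{minimal} if $z$ is positive and minimises $x(V)$ among all non-negative vectors with $\rho(D,z)\ge1$. A \emph{circular arrangement} of $(D,z)$ is a partition of $V$ into possibly empty classes $V_i$, $i\in\ZZ/g\ZZ$, such that for some positive integer $w\le\eta g$ the following holds.
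\begin{enumerate}[label=\upshape(A\arabic*)]
\item\label{A1} Every arc leads from some $V_i$ to $V_{i+r}$ with $-w\le r\le1$. We call $r$ the \emph{rise} of the arc. The rise of a walk is the sum of the rises of its arcs.
\item\label{A2} Every union $U$ of $16w$ consecutive classes satisfies $x(U)\le\eta g$.
\item\label{A3} Every walk with rise at most $-6w$ has at least $g/2$ vertices.
\end{enumerate}
We first construct such an arrangement. The point is that it has $g$ classes, whereas Lemma~\ref{lem:interval} provides only $g-1$ layers.

\begin{proposition}\label{prop:circle}
If $(D,z)$ is minimal and $x(V)\le g\ln2$, then $(D,z)$ has a circular arrangement.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tiling} we can fix a vertex $v$ such that $\cP_v$ has weight at least $1$. Let $L_1,\dots,L_k$ be its layers and $x_i=x(L_i)$. Lemma~\ref{lem:interval} and~\eqref{eq:identity} give
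\begin{equation}\label{eq:product}
 1\le\prod_{i=1}^k(e^{x_i}-1)\le4\prod_{i=1}^k\big(1-(1-2e^{-x_i})^2\big)\le4\,.
\end{equation}
Consequently,
\begin{equation}\label{eq:layers}
 x_i=\Theta(1)\,,\qquad z(L_i)=\Theta(1)\,,\qquad\text{and}\qquad\sum_{i=1}^k(x_i-\ln2)^2=O(1)\,.
\end{equation}
A \emph{defect} is a pair of non-adjacent vertices in the same layer, or a pair $p\in L_i$, $q\in L_{i+1}$ such that $pq$ is not an arc. A vertex is \emph{typical} if the vertices forming a defect with it have mass at most $\eta$.

\begin{claim}\label{cl:defects}
The atypical vertices have mass $O(1/\eta)$. Some walk $S\in\cP_v$ has $O(1/\eta)$ atypical vertices and at most $\sqrt g$ vertices in each layer.
\end{claim}

\begin{proof}
Choose non-empty sets $R_i\subseteq L_i$ independently, with probability proportional to their weight. By~\eqref{eq:product}, their union $R$ is the vertex set of a walk in $\cP_v$ with probability at least $1/4$. In that case neither of the following events occurs for any $i$.
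\begin{itemize}
\item[$F_i$:] $R_i=\{p\}$ and $R_{i+1}=\{q\}$, where $pq$ is not an arc.
\item[$F'_i$:] $R_{i-1}=\{u\}$, $|R_{i+1}|=1$, and $R_i$ consists of two non-adjacent out-neighbours of $u$.
\end{itemize}
Indeed, the walk uses an arc from $L_i$ to $L_{i+1}$, and $F_i'$ is excluded by Lemma~\ref{lem:useful}\,\ref{it:trace}. Events of one kind with distinct indices congruent modulo $3$ are independent. Hence $\sum_i\Pr(F_i)$ and $\sum_i\Pr(F_i')$ are at most $3\ln4$.

Let $\delta_i$ be the weight of the defects between $L_i$ and $L_{i+1}$, and $\delta_i'$ that of the defects inside $L_i$. By~\eqref{eq:layers} we have $\delta_i=O(\Pr(F_i))$ and
\[
 \delta_i'\,z(L_{i-1})\le O(\Pr(F_i'))+\delta_{i-1}\,z(L_i)\qquad\text{for }1<i<k\,,
\]
while $\delta_1',\delta_k'=O(1)$. So the defects have total weight $O(1)$, and the first assertion follows.

Every vertex $u$ lies in $R$ with probability $O(z_u)$, and $\Pr(|R_i|>\sqrt g)=O(2^{-\sqrt g})$ by Lemma~\ref{lem:useful}\,\ref{it:tail}. Markov's inequality now yields $S$.
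\end{proof}

Call $L_i$ \emph{clean} if $|x_i-\ln2|\le\eta$, its atypical vertices have mass at most $\eta$, and none of them lies on $S$. Call $i\in[3,k-2]$ a \emph{station} if $L_{i-2},\dots,L_{i+2}$ are clean. For a station $i$ let $T_i$ be the set of typical vertices in $L_i$, and let $T$ be the union of these sets. By~\eqref{eq:layers} and Claim~\ref{cl:defects}, all but $O(\eta^{-2})$ indices are stations, and
\begin{equation}\label{eq:rest}
 z(V\setminus T)=O(\eta^{-2})\,.
\end{equation}

\begin{claim}\label{cl:connect}
If $u\in T_i$, $u'\in T_j$, and $j\ge i+2$, then $\dist(u,u')\le j-i+t$.
\end{claim}

\begin{proof}
Within a run of clean layers, a typical vertex reaches any typical vertex $r\ge2$ levels higher in $r$ steps. Indeed, we can choose typical intermediate vertices greedily, as only a mass of at most $3\eta$ is excluded in each layer.

Let $[i',j']$ be a maximal interval of non-stations between $i$ and $j$. Its first two and its last two layers are clean. The final segment of $S$ from Lemma~\ref{lem:interval} contains a subwalk from $L_{i'+1}$ to $L_{j'-1}$ that stays between these levels. This subwalk has typical ends and length at most $(j'-i')\sqrt g$. Join $u$, these subwalks, and $u'$ as in the first paragraph. The result has length at most $j-i+O(\eta^{-2}\sqrt g)$.
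\end{proof}

Since $D$ has girth at least $g$, Claim~\ref{cl:connect} implies:
\begin{equation}\label{eq:down}
 \begin{gathered}
 \text{if a walk of length at most $3t$ leads from $T_j$ to $T_i$,}\\
 \text{then $i\ge j-1$ or $j-i\ge g-4t$.}
 \end{gathered}
\end{equation}

We use minimality to control the vertices outside $T$. It forces $\rho(D,z)=1$. It also forces $D$ to be strongly connected, because the spectral radius is attained on a strong component. By the Perron--Frobenius theorem the eigenvalue $1$ is simple, and there are positive functions $a$ and $b$ with
\begin{equation}\label{eq:eigen}
 a(y)=\sum_{u\in N^+(y)}z_ua(u)\qquad\text{and}\qquad b(y)=\sum_{u\in N^-(y)}z_ub(u)\,.
\end{equation}
The derivative $\partial\rho/\partial z_y$ is proportional to $a(y)b(y)$. So by the Lagrange multiplier rule we may normalise $a$ and $b$ such that
\begin{equation}\label{eq:lagrange}
 a(y)\,b(y)\,(1+z_y)=1\qquad\text{for every }y\in V.
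\end{equation}
In particular, $a(y)b(y)=\Theta(1)$.

For $y\in V$ and $U\subseteq V$, an \emph{exit from $U$ after $y$} is a walk $u_1\dots u_m$ with $u_1\in N^+(y)$, $u_1,\dots,u_{m-1}\in U$, and $u_m\notin U$. Its \emph{value} is its weight multiplied by $a(u_m)$.

\begin{claim}\label{cl:exit}
If $x(U)\le\sqrt g$, then the exits from $U$ after $y$ with at most $t$ vertices have total value $(1-o(1))a(y)$. The same holds for $b$ with all arcs reversed.
\end{claim}

\begin{proof}
Choose $\mu>0$ such that both $U^+=\{a>\mu\}$ and $U^-=\{a<\mu\}$ satisfy $x(U^\pm)\le x(V)/2$. By iterating~\eqref{eq:eigen} and using Lemma~\ref{lem:useful}\,\ref{it:sub}, we see that $a(y)$ is the total value of all exits from $U^+$ after $y$. Hence $a(y)\le2e^{x(V)}z(V)\mu=e^{O(g)}\mu$. Outside $U^-$ we have $b\le1/\mu$, so in the same way $b(y)\le e^{O(g)}/\mu$. Together with~\eqref{eq:lagrange} this gives $\max a\le e^{O(g)}\min a$, and likewise for $b$.

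Now iterate~\eqref{eq:eigen} at most $t$ times, stopping outside $U$. The remainder comes from walks in $U$ with $t$ vertices. These are acyclic, so by Lemma~\ref{lem:useful}\,\ref{it:tail} with $s=\sqrt g$ the remainder is at most $g^{-t/2}e^g\max a=o(\min a)$.
\end{proof}

Apply Claim~\ref{cl:exit} with $U=V\setminus T$. For every vertex $y$ it gives walks of positive length at most $t$ from $T$ to $y$ and from $y$ to $T$. Fix shortest ones. Let the first start in $T_{\alpha(y)}$ and the second end in $T_{\beta(y)}$. Then $\alpha(y)\ge\ell(y)-t$ and $\beta(y)\le\ell(y)+t$.

Call $y$ \emph{tame} if $\beta(y)\ge\alpha(y)-1$. In this case $\alpha(y)$ and $\beta(y)$ differ from $\ell(y)$ by at most $t+1$. If $y$ is not tame, then $\alpha(y)>g-4t$ and $\beta(y)<4t$ by~\eqref{eq:down}.

\begin{claim}\label{cl:tame}
Let $7t\le\ell(y)\le g-7t$. If $y\in T$, then $y$ is tame. If $y$ is tame, then every in- or out-neighbour $y'$ of $y$ is tame and satisfies $|\ell(y)-\ell(y')|\le3t$.
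\end{claim}

\begin{proof}
For $y\in T$ we have $\beta(y)\ge\ell(y)-1\ge4t$ by~\eqref{eq:down}. Now let $y$ be tame. If $yy'$ is an arc, then~\eqref{eq:down} gives $\beta(y')\ge\alpha(y)-1\ge4t$. So $y'$ is tame and $\ell(y')\ge\beta(y')-t\ge\ell(y)-2t-1$. If $y'y$ is an arc, it gives $\alpha(y')\le\beta(y)+1\le g-4t$. So $y'$ is tame and $\ell(y')\le\ell(y)+2t+1$. The opposite bounds follow from~\eqref{eq:rise}.
\end{proof}

By~\eqref{eq:rest} there is an integer $c$ with $30t\le c=O(\eta^{-3}t)$ such that the set
\[
 E=\{u\in V\setminus T\colon|\ell(u)-c|\le20t\}
\]
has mass at most $\eta$. By~\eqref{eq:layers}, all indices within $20t$ of $c$ are then stations. The next claim allows us to gain the additional class.

\begin{claim}\label{cl:seam}
If $y\in L_c$ and $y'\in L_{c+2}$ are tame, then $\dist(y,y')=2$.
\end{claim}

\begin{proof}
Set $A_j=\sum_{u\in T_j}z_ua(u)$ and $B_j=\sum_{u\in T_j}z_ub(u)$. We estimate $a$ in three steps. The corresponding estimates for $b$ follow by reversing the arcs and the order of the layers. Note that the second alternative in~\eqref{eq:down} is impossible when $i$ or $j$ is within $20t$ of $c$.

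\smallskip
\emph{Step 1.} We show that for $|j-c|\le9t$ and $u\in T_j$,
\begin{equation}\label{eq:crude}
 A_{j+1}=\Theta(A_j)\qquad\text{and}\qquad a(u)=\Theta(A_j)\,.
\end{equation}
If $|j-c|<20t$, then the in-neighbours in $T_j$ of any vertex of $T_{j+1}$ have mass at least $1/2$. Hence $A_{j+1}\le2A_j$.

For $|j-c|\le10t$ and $u\in T_j$, apply Claim~\ref{cl:exit} to $u$ and $U=(V\setminus T)\cup T_{j-1}\cup T_j$. By~\eqref{eq:down}, an exit with at most $t$ vertices ends in some $T_{j+r}$ with $1\le r\le t$. By~\eqref{eq:rise}, its other vertices lie in $E\cup T_{j-1}\cup T_j$, and at least $r-1$ of them lie in $E$. They form an acyclic walk, and the possible vertex sets have total weight $O(\eta^{r-1})$. Therefore
\[
 a(u)=O\Big(\sum_{r=1}^t\eta^{r-1}A_{j+r}\Big)=O(A_{j+1})\,.
\]
This gives $A_{j+1}=\Theta(A_j)$ and $a(u)=O(A_j)$. For $|j-c|\le9t$ we may use the latter bound on $T_{j+1}$. As $u$ is typical, it yields $a(u)\ge(1-O(\eta))A_{j+1}$, and~\eqref{eq:crude} follows. By~\eqref{eq:lagrange} we also have $A_jB_j=\Theta(1)$.

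\smallskip
\emph{Step 2.} Let $y$ be any tame vertex whose level $i$ satisfies $|i-c|\le10$. We show that $y$ has an out-neighbour and an in-neighbour in $T$, and that
\begin{equation}\label{eq:onestep}
 a(y)=\sum_{u\in N^+(y)\cap T}z_ua(u)+o(A_i)\,.
\end{equation}
Let $s$ and $s'$ be the lengths of the fixed walks from $y$ to $T$ and from $T$ to $y$. Consider an exit from $V\setminus T$ after $y$ with $m\le t$ vertices. Then $m\ge s$, and by~\eqref{eq:down} and~\eqref{eq:rise} it ends in some $T_j$ with $i-s'-1\le j\le i+m$. Its other vertices lie in $E$. By~\eqref{eq:crude}, the exits with $m$ vertices thus have total value at most $\eta^{m-1}C^{m+s'}A_i$ for an absolute constant $C$. Claim~\ref{cl:exit} gives
\[
 a(y)=O(\eta^{s-1}C^{s+s'}A_i)\qquad\text{and}\qquad b(y)=O(\eta^{s'-1}C^{s+s'}B_i)\,.
\]
Both $a(y)b(y)$ and $A_iB_i$ are $\Theta(1)$, so $s=s'=1$. The exits with $2\le m\le t$ contribute $O(\eta A_i)$, which proves~\eqref{eq:onestep}.

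\smallskip
\emph{Step 3.} Let $|j-c|\le10$. For $Y\subseteq T_j$ let $Y^*$ be the set of vertices of $T_j$ at distance at most $t$ from $Y$. We show that
\begin{equation}\label{eq:sandwich}
 e^{x(Y)}-1-o(1)\le\frac1{A_{j+1}}\sum_{u\in Y}z_ua(u)\le e^{x(Y^*)}-1+o(1)\,.
\end{equation}
For $u\in T_j$, the set $N^+(u)\cap T$ lies in $T_{j-1}\cup T_j\cup T_{j+1}$, and its members in $T_{j-1}$ form defects with $u$. So~\eqref{eq:crude} and~\eqref{eq:onestep} give
\begin{equation}\label{eq:recursion}
 a(u)=(1+o(1))A_{j+1}+\sum_{q\in N^+(u)\cap T_j}z_qa(q)\,.
\end{equation}
By iteration, the middle term of~\eqref{eq:sandwich} is $1+o(1)$ times the weight of the walks in $T_j$ that start in $Y$. Those with at most $t$ vertices are acyclic and lie in $Y^*$. The longer ones have weight $o(1)$ by Lemma~\ref{lem:useful}\,\ref{it:sub} and~\ref{it:tail}. This proves the upper bound. For the lower bound, note that a non-empty subset of $Y$ without defects induces a tournament and so has a Hamiltonian path, while the subsets containing a defect have weight $O(\eta)$.

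\smallskip
We now combine these estimates. Write $A=A_c$ and $B=B_c$. Since $x(T_j)=\ln2+o(1)$, the case $Y=T_j$ of~\eqref{eq:sandwich} gives $A_j=(1+o(1))A$, and similarly $B_j=(1+o(1))B$, for $|j-c|\le10$. For $u\in T_c$ we obtain from~\eqref{eq:sandwich} and~\eqref{eq:recursion} that
\[
 a(u)\ge\big(e^{x(N^+(u)\cap T_c)}-o(1)\big)A\qquad\text{and}\qquad
 b(u)\ge\big(e^{x(N^-(u)\cap T_c)}-o(1)\big)B\,.
\]
As $u$ is typical,~\eqref{eq:lagrange} implies $(2-o(1))AB\le1$.

Let $y\notin T$ be tame with level $i\in\{c,c+2\}$. Then $z_y\le\eta$, so~\eqref{eq:lagrange} gives $a(y)b(y)\ge(2-o(1))AB$. Set
\[
 \gamma_r=\frac1A\sum_{u\in N^+(y)\cap T_r}z_ua(u)\qquad\text{and}\qquad
 \gamma'_r=\frac1B\sum_{u\in N^-(y)\cap T_r}z_ub(u)\,.
\]
For $|r-c|\le10$ these numbers are at most $1+o(1)$. Let $j$ be the least index such that $y$ has an out-neighbour $u\in T_j$. By Step~2 and~\eqref{eq:down} we have $i-2\le j\le i+1$, and the in-neighbours of $y$ in $T$ have levels in $[i-1,j+1]$. Those in $T_{j+1}$ form defects with $u$, as $D$ has no triangle. So $\gamma'_{j+1}=o(1)$, and~\eqref{eq:onestep} yields
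\begin{equation}\label{eq:gamma1}
 (\gamma_j+\dots+\gamma_{i+1})(\gamma'_{i-1}+\dots+\gamma'_j)\ge2-o(1)\,.
\end{equation}
By the girth assumption, no vertex is both within distance $t$ from $N^+(y)$ and within distance $t$ to $N^-(y)$. Hence~\eqref{eq:sandwich} and its counterpart for $b$ give
\begin{equation}\label{eq:gamma2}
 (1+\gamma_j)(1+\gamma'_j)\le2+o(1)\,.
\end{equation}

We deduce that $\gamma_{i+1}$ and $\gamma'_{i-1}$ are $1-o(1)$. The case $j=i-2$ is impossible, since the second sum in~\eqref{eq:gamma1} would be empty. For $j=i$ it suffices to compare~\eqref{eq:gamma1} with~\eqref{eq:gamma2}. For $j=i-1$ these inequalities give
\[
 2-o(1)\le(2+\gamma_j)\gamma'_j\le1-\gamma_j+\gamma'_j+o(1)\,.
\]
Thus $\gamma_j=o(1)$ and $\gamma'_j=1-o(1)$, and then~\eqref{eq:gamma1} forces $\gamma_{i+1}=1-o(1)$. The case $j=i+1$ is symmetric.

By~\eqref{eq:crude}, the sets $T_{i+1}\setminus N^+(y)$ and $T_{i-1}\setminus N^-(y)$ therefore have mass $o(1)$. For $y\in T$ this holds by definition. So any tame vertex of $L_c$ is joined to any tame vertex of $L_{c+2}$ through a vertex of $T_{c+1}$.
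\end{proof}

We can now define the arrangement. Set
\[
 c'=g-7t\,,\qquad h=g-1-(c'-c)\,,\qquad w=h+3t=O(\eta^2g)\,.
\]
For $c\le i\le c'$ let $V_i$ be the set of tame vertices in $L_i$, and let $W$ be the union of these classes. Place every $u\notin W$ in the class with index
\[
 c'+\min\{\dist(V_{c'},u),\,h\}\,.
\]
The indices $c,\dots,c'+h$ form a complete residue system modulo $g$.

Let $p\in V_c$ and $q\in V_{c'}$. Tracing a shortest path from $v$ to $q$ backwards and using Claim~\ref{cl:tame}, we see that it meets $V_{c+2}$. So Claim~\ref{cl:seam} gives $\dist(p,q)\le c'-c$. Consequently, every in-neighbour $u$ of $p$ satisfies $\dist(q,u)\ge h$. If $u\notin W$, this means $u\in V_{c'+h}=V_{c-1}$.

To verify~\ref{A1}, note that arcs inside $W$ and arcs inside $V\setminus W$ have rise in $[-w,1]$. If an arc has exactly one end $u$ outside $W$, then $u$ is tame by Claim~\ref{cl:tame}, so $\ell(u)\notin[c,c']$. If this arc goes up in level, then it starts in $V_{c'}$ or ends in $V_c$, and its rise is $1$. Otherwise it either starts at a level in $[c,c+3t]$ or ends at a level in $[c'-3t,c']$, and its rise lies in $[-w,-1]$.

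By~\eqref{eq:layers},~\eqref{eq:rest}, and Claim~\ref{cl:tame} we have $x(V\setminus W)=O(w)$. So every union $U$ of $16w$ classes has $x(U)=O(w)$, which gives~\ref{A2}.

For~\ref{A3}, consider a walk with rise at most $-6w$. It begins with three successive subwalks, each starting where the previous one ends, whose rises lie in $[-2w,-w]$. Since $V\setminus W$ occupies fewer than $w$ consecutive classes, one of them leads from some $y\in W$ to some $y'\in W$ with $w\le\ell(y)-\ell(y')\le2w$. Then $2\le\alpha(y)-\beta(y')=O(w)$, and Claim~\ref{cl:connect} gives $\dist(y',y)=O(w)$. By the girth assumption this subwalk has length at least $g-O(w)\ge g/2$.
\end{proof}

It remains to count walks in a circular arrangement.

\begin{proposition}\label{prop:count}
Suppose that $z$ is positive, $\rho(D,z)\ge1$, $x(V)\le g\ln2$, and $(D,z)$ has a circular arrangement. Then $D$ is a transitive blow-up of the directed $g$-cycle with classes $V_i$, and $x(V_i)=\ln2$ for every $i$.
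\end{proposition}

\begin{proof}
By~\eqref{eq:identity} we have
\begin{equation}\label{eq:round}
 \prod_{i\in\ZZ/g\ZZ}\big(e^{x(V_i)}-1\big)\le1\,,
\end{equation}
with equality only if $x(V_i)=\ln2$ for all $i$. A \emph{flaw} is a pair of non-adjacent vertices in one class, a pair $p\in V_i$, $q\in V_{i+1}$ such that $pq$ is not an arc, or the pair of ends of an arc with negative rise. Let $\Delta\le2^g$ be the total weight of the flaws.

If $\Delta=0$, then every class induces a tournament, which is transitive by the girth assumption, and the other arcs are exactly those from each $V_i$ to $V_{i+1}$. The walks have infinite total weight only if equality holds in~\eqref{eq:round}, and we are done. So suppose for a contradiction that $\Delta>0$.

Unroll the circle to obtain an infinite digraph $\widetilde D$. It has a copy of $V_i$ on each level $i\in\ZZ$, and an arc of $D$ with rise $r$ lifts to arcs that change the level by $r$. Every walk in $D$ has a lift, which is unique up to shifting by multiples of $g$. Call a walk \emph{good} if its lift is acyclic and no subwalk has rise at most $-6w$. Call it \emph{critical} if it is not good but all its proper subwalks are. Let $G$ be the weight of the good walks, including the empty one, and $K$ that of the critical walks.

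Repeatedly cut off the shortest initial segment that is not good. Each such segment is a good walk followed by a critical one, and the remainder at the end is good. So all walks together have weight at most $G\sum_{s\ge0}(GK)^s$. We obtain a contradiction by showing
\begin{equation}\label{eq:GK}
 K\le e^{-\omega(g)}\Delta\qquad\text{and}\qquad G\le e^{O(g)}/\Delta\,.
\end{equation}

Consider the lift of a critical walk. Its vertices are distinct, and either its rise lies in $(-7w,-6w]$ or there is an arc from its last vertex to its first. In both cases its rise is at most $w$ and all its subwalks have rise greater than $-7w$. Hence it lies within $16w$ consecutive levels. It has at least $g/2$ vertices, by~\ref{A3} or the girth assumption. Its vertex set also contains a flaw, for otherwise the walk would close to a cycle inside a single level and its vertices would induce a tournament, forcing a triangle.

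Given the $16w$ classes, a critical walk is determined by its vertex set and its last vertex. By~\ref{A2} and Lemma~\ref{lem:useful}\,\ref{it:tail} with $s=1/\eta$ we get
\[
 K\le g\,\Delta\sum_{m\ge g/2-2}(m+2)\,\eta^me^g=e^{-\omega(g)}\Delta\,.
\]

To bound $G$, choose two classes, possibly equal, such that the flaws between them have weight at least $\Delta/g^2$. Their indices are at cyclic distance at most $w$. Split the levels of $\widetilde D$ into blocks of $g$ consecutive levels, such that these two classes and the shorter stretch between them lie in the interior of a block.

Consider acyclic walks in $\widetilde D$ that start below a block and end above it. Let $\theta$ be the total weight of the sets in which such walks can meet the block. These sets meet all $g$ levels. If $x(V_i)<1/2$ for some $i$, then~\eqref{eq:identity} gives $\theta\le1-(1-2e^{-1/2})^2$.

Otherwise every class has mass at least $1/2$. Take a flaw between the two chosen classes and add one vertex from every other class. The resulting set cannot occur. For a flaw inside a class this is Lemma~\ref{lem:useful}\,\ref{it:trace}. In the other cases the walk has to use an arc from each level to the next, so none of these arcs is missing, and an arc with negative rise would close a cycle. By~\eqref{eq:round} it follows that $\theta\le1-2^{-g}\Delta/g^2$. In either case, $1-\theta\ge e^{-O(g)}\Delta$.

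Lift a non-empty good walk so that it starts in block $0$, and suppose that it ends in block $r$. Since $6w<g$, we have $r\ge-1$ and the lift stays within the blocks $-1,\dots,r+1$. It crosses the blocks $1,\dots,r-1$ and is determined by its vertex set. Therefore
\[
 G\le1+e^{4x(V)}\sum_{r\ge-1}\theta^{\max\{r-1,0\}}\le e^{O(g)}/\Delta\,,
\]
which completes the proof of~\eqref{eq:GK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}\,\ref{it:large}]
Suppose that $x(V)\le g\ln2$. By compactness, some non-negative vector $z'$ minimises $\sum_v\ln(1+z'_v)$ subject to $\rho(D,z')\ge1$. Restricting $D$ and $z'$ to the support of $z'$ gives a minimal pair. By Propositions~\ref{prop:circle} and~\ref{prop:count} the minimum equals $g\ln2$. Hence $x(V)=g\ln2$ and $(D,z)$ is itself minimal. Applying the two propositions to $(D,z)$ gives the asserted structure.
\end{proof}

\end{document}
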